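# A short proof of Blaom's characterisation of smooth maps into a homogeneous space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaom extended Cartan's theorem on logarithmic derivatives from maps into a Lie group $G$ to maps into a homogeneous $G$-space $M$. His proof uses the three Lie theorems for Lie groupoids, including the Crainic–Fernandes integrability theorem. We prove the full result with one application of the Frobenius theorem. A generalized Maurer–Cartan form $\omega\colon A\to\mathfrak g$ over $\Sigma$ defines a foliation of $\Sigma\times G$. One leaf is a principal bundle whose Atiyah algebroid is $A$, and the principal primitives of $\omega$ correspond to the fixed points in $M$ of its structure group.

## 1. The theorem

The setting is that of [1]. A Lie group $G$, not necessarily connected, acts smoothly and transitively on the left of a manifold $M$. The bracket on $\mathfrak g$ is that of the right-invariant vector fields $g\mapsto\xi g$. We write $\xi\cdot m=\frac{d}{dt}\big|_{0}\exp(t\xi)\cdot m$. The isotropy group of $m$ is $G_m$, its Lie algebra is $\mathfrak g_m$, and a superscript $\circ$ denotes the identity component.

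**Maurer–Cartan forms.** Let $A$ be a Lie algebroid over a connected manifold $\Sigma$, with anchor $\#\colon A\to T\Sigma$, and put $L=\ker\#$. A Lie algebroid morphism $\omega\colon A\to\mathfrak g$ is a smooth, fibrewise linear map such that

$$
\omega[X,Y]=(\#X)(\omega Y)-(\#Y)(\omega X)+[\omega X,\omega Y],\qquad X,Y\in\Gamma(A). \tag{1}
$$

Write $x\xrightarrow{\omega}m$ if $\omega(L_x)\subset\mathfrak g_m$. The morphism $\omega$ is a *generalized Maurer–Cartan form* if:

- **(M1)** $\#$ is surjective;
- **(M2)** $\omega$ is injective on $L_x$ for some $x\in\Sigma$;
- **(M3)** $x\xrightarrow{\omega}m$ for some $x\in\Sigma$ and $m\in M$.

It is *maximal* if $\operatorname{rank}A-\dim\Sigma=\dim\mathfrak g-\dim M$.

**Primitives.** The bundle $T\Sigma\times\mathfrak g\to\Sigma$ is a Lie algebroid whose anchor is the first projection and whose bracket is

$$
[(u,\xi),(v,\eta)]=\big([u,v],\ u(\eta)-v(\xi)+[\xi,\eta]\big).
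$$

The pullback of the action algebroid $\mathfrak g\times M$ by a smooth map $f\colon\Sigma\to M$ is the subalgebroid $A(f)\subset T\Sigma\times\mathfrak g$ with fibres

$$
A(f)_x=\{(v,\xi)\in T_x\Sigma\times\mathfrak g:\ Tf(v)=\xi\cdot f(x)\}.
$$

The *logarithmic derivative* $\delta f\colon A(f)\to\mathfrak g$ is the second projection. The map $f$ is a *primitive* of $\omega$ if $\delta f\circ\lambda=\operatorname{Ad}_l\circ\,\omega$ for some $l\in G$ and some Lie algebroid morphism $\lambda\colon A\to A(f)$ covering the identity. It is a *principal* primitive if one can take $l=e$.

**Monodromy.** An *$A$-path* over a path $\gamma\colon[0,1]\to\Sigma$ is a smooth path $a(t)\in A_{\gamma(t)}$ with $\#a=\dot\gamma$. Its *development* is the solution $g\colon[0,1]\to G$ of $\dot g=\omega(a)g$ with $g(0)=e$. When $x_0\xrightarrow{\omega}m_0$, the *monodromy* is

$$
\Omega_{x_0}^{m_0}\colon\pi_1(\Sigma,x_0)\to M,\qquad[\gamma]\mapsto g(1)\cdot m_0, \tag{2}
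$$

where $g$ is the development of any $A$-path over the loop $\gamma$. Step 4 below shows that this is well defined. Blaom gives both this formula and a definition by groupoids; Remark 1 checks that they agree.

**Symmetries.** A *symmetry* of $M$ is a diffeomorphism $\phi$ for which there is $l\in G$ with $\phi(g\cdot m)=lgl^{-1}\cdot\phi(m)$ for all $g$ and $m$. The isotropy groups are *weakly connected* if $N_G(G_m)=N_G(G_m^\circ)$ for some, hence every, $m\in M$.

> **Theorem** (Blaom [1, Theorem 3.14]). *Let $\omega\colon A\to\mathfrak g$ be a generalized Maurer–Cartan form.*
>
> **(a)** *$A$ is integrable, that is, it is the Lie algebroid of a Lie groupoid.*
>
> **(b)** *$\omega$ has a primitive if and only if $\Omega_{x_0}^{m_0}$ is constant for some $x_0$ and $m_0$ with $x_0\xrightarrow{\omega}m_0$.*
>
> **(c)** *If $\omega$ is maximal and the isotropy groups are weakly connected, then any two primitives $f_1,f_2$ satisfy $f_2=\phi\circ f_1$ for a symmetry $\phi$.*

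## 2. Previous work and what is new

**The known proof.** The simplest previous proof that I know of is the published one in [1].

- Part (a) is deduced, by an argument credited to a referee, from the Crainic–Fernandes criterion [2] for smoothness of the Weinstein groupoid. Blaom remarks that a simple proof of (a) "is not known to us", and reports that an earlier version of his paper used substantially more complicated arguments.
- Part (b) uses Lie I and Lie II for groupoids.
- Part (c) uses Lie II again to compare two groupoids. It is proved first for simply connected $\Sigma$, and then in general by passing to the universal cover.

Meinrenken [7] gave a more elementary proof of the Crainic–Fernandes criterion for transitive algebroids. It could replace [2] here, but it still requires the classification of transitive algebroids over $S^2$ and a quotient of a path groupoid.

**What is new.** The contribution of this note is a proof that needs no integrability criterion, neither Lie I nor Lie II, and no passage to a covering space. The main change is one of order. Blaom deduces from integrability that (M2) holds at every point. We prove this first, by parallel transport, and the Frobenius theorem then applies.

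The proof also gives a more precise statement. For every $x_0\in\Sigma$ there are an immersed Lie subgroup $K\subset G$ and a connected principal $K$-bundle $P\subset\Sigma\times G$ over $\Sigma$ such that:

1. $A\cong TP/K$;
2. $f\mapsto f(x_0)$ is a bijection from the principal primitives of $\omega$ onto the fixed-point set $M^K$;
3. whenever $x_0\xrightarrow{\omega}m_0$, the image of $\Omega_{x_0}^{m_0}$ is the orbit $K\cdot m_0$.

**Sources of the ideas.** Taking a leaf in $\Sigma\times G$ is Cartan's technique of the graph, which is the classical proof when $A=T\Sigma$ [10, Chapter 3]. Step 1 is an instance of Mackenzie's observation that morphisms of transitive algebroids have locally constant rank [6]. Invariant foliations were used to integrate subalgebroids by Moerdijk and Mrčun [8, 9], and the integrability of transitive subalgebroids goes back to Mackenzie [5]. The normaliser argument in Step 5 is Blaom's, with the groupoids removed. None of these results is assumed below.

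**Tools.** Besides parallel transport, homotopy lifting in fibre bundles and elementary Lie group theory, we use two textbook facts.

- **(F)** *The Frobenius theorem* [4, Chapter 19]. The maximal connected integral manifolds (leaves) of an involutive subbundle $D\subset TN$ partition $N$. A path tangent to $D$ stays in one leaf. A smooth map into $N$ with values in a leaf is smooth as a map into that leaf.
- **(G)** *The gauge groupoid* [6; 7, §3]. Let $P$ be a principal $K$-bundle. The Atiyah algebroid $TP/K$, whose sections are the $K$-invariant vector fields on $P$, is the Lie algebroid of the Lie groupoid $(P\times P)/K$.

## 3. Proof

### Step 1. The form $\omega$ is injective on every $L_x$

By (M1), $L$ is a vector bundle, and we may choose a bundle map $s\colon T\Sigma\to A$ with $\#s=\mathrm{id}$. The formulas

$$
\nabla_uY=[su,Y],\qquad \nabla'_u\eta=u(\eta)+[\omega(su),\eta]
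$$

define linear connections on $L$ and on $\Sigma\times\mathfrak g$ respectively. The first takes values in $L$ and is tensorial in $u$ because $\#Y=0$.

Equation (1), with $X=su$ and $Y\in\Gamma(L)$, reads $\omega(\nabla_uY)=\nabla'_u(\omega Y)$. So $\omega|_L$ commutes with parallel transport. Since $\Sigma$ is connected, (M2) holds at every point.

### Step 2. A leaf integrates $A$

For $a\in A_x$ and $g\in G$ put

$$
\hat a_g=(\#a,\ \omega(a)g)\in T_{(x,g)}(\Sigma\times G).
$$

By Step 1 the linear map $a\mapsto\hat a_g$ is injective, so these vectors form a subbundle $D$ of $T(\Sigma\times G)$. A section $X$ of $A$ gives the vector field $\hat X=\#X+\sum_i\omega^i(X)E_i$. Here the $E_i$ are a basis of right-invariant vector fields on $G$, and the $\omega^i$ are the corresponding components of $\omega$. The functions $\omega^i(X)$ depend only on $x$, so expanding the bracket and using (1) gives

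$$
[\hat X,\hat Y]=\widehat{[X,Y]}. \tag{3}
$$

Thus $D$ is involutive. The right translations $(x,g)k=(x,gk)$ preserve every $\hat X$, so they permute the leaves of $D$.

By (M1), each leaf projects submersively onto an open subset of $\Sigma$. Two leaves with points over the same $x$ are translates of each other, so they have the same projection. These open sets therefore partition $\Sigma$. Since $\Sigma$ is connected, every leaf projects onto $\Sigma$.

Fix any $x_0\in\Sigma$. Let $P$ be the leaf through $(x_0,e)$, let $q\colon P\to\Sigma$ be the projection, and let $K$ be the subgroup $\{k\in G: Pk=P\}$. Leaves are equal or disjoint, so

$$
\text{for }(x,g)\in P:\qquad (x,gk)\in P\iff k\in K. \tag{4}
$$

In particular $q^{-1}(x_0)=\{x_0\}\times K$. Give $K$ the manifold structure of this fibre, which is an embedded submanifold of $P$. By (F), a smooth map into $G$ with values in $K$ is smooth into $K$. Hence $K$ is a Lie group, and by (F) again it acts smoothly on $P$. Its Lie algebra is the vertical part of $D$ at $(x_0,e)$:

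$$
\mathfrak k=\omega(L_{x_0}). \tag{5}
$$

By (4), each local section $x\mapsto(x,h(x))$ of $q$ gives an equivariant local trivialisation $(x,k)\mapsto(x,h(x)k)$, with smooth inverse $(x,g)\mapsto(x,h(x)^{-1}g)$. So $P$ is a principal $K$-bundle.

The maps $a\mapsto\hat a_g$ form a $K$-equivariant isomorphism $q^*A\to D|_P=TP$. It descends to an isomorphism $A\to TP/K$, which preserves anchors by construction and brackets by (3). By (G), **this proves (a).**

### Step 3. Principal primitives are fixed points of $K$

In the definition of a primitive, $\lambda$ preserves anchors, so it can only be $(\#,\operatorname{Ad}_l\circ\,\omega)$. By (1), this map is always a morphism into $T\Sigma\times\mathfrak g$. The only condition is that it take values in $A(f)$, that is, $Tf(\#a)=(\operatorname{Ad}_l\omega(a))\cdot f(x)$. Hence the principal primitives are the smooth solutions of

$$
Tf(\#a)=\omega(a)\cdot f(x)\qquad(x\in\Sigma,\ a\in A_x). \tag{6}
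$$

Since $l_*(\xi\cdot m)=(\operatorname{Ad}_l\xi)\cdot(l\cdot m)$, the primitives are exactly the translates $l\cdot f$ of these solutions.

Given a smooth map $f\colon\Sigma\to M$, define $F\colon P\to M$ by $F(x,g)=g^{-1}\cdot f(x)$. Then

$$
TF(\hat a_g)=(g^{-1})_*\big(Tf(\#a)-\omega(a)\cdot f(x)\big).
$$

The leaf $P$ is connected and projects onto $\Sigma$, so (6) holds if and only if $F$ is constant. In other words, $f$ is a principal primitive if and only if, for some $m\in M$,

$$
f(x)=g\cdot m\qquad\text{for all }(x,g)\in P. \tag{7}
$$

Taking $x=x_0$ in (7) shows that $m=f(x_0)$ and that $K$ fixes $m$. Conversely, if $K$ fixes $m$, then by (4) formula (7) defines a map $f_m\colon\Sigma\to M$. It is smooth because $q$ is a surjective submersion. Thus $m\mapsto f_m$ is a bijection from $M^K$ onto the set of principal primitives.

### Step 4. The image of the monodromy is an orbit of $K$

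By the definition of $D$ and (F), the smooth paths in $P$ starting at $(x_0,e)$ are exactly the pairs $(\gamma,g)$ in which $\gamma$ starts at $x_0$ and $g$ is the development of an $A$-path over $\gamma$. Since $P$ is connected, the endpoints $g(1)$ that arise from loops $\gamma$ are exactly the elements of $K$.

Every smooth loop $\gamma$ has an $A$-path over it, namely $s\dot\gamma$. By homotopy lifting in $P\to\Sigma$, the component $g(1)K^\circ$ of $K$ depends only on $[\gamma]$. By (5), the condition $x_0\xrightarrow{\omega}m_0$ says precisely that $K^\circ$ fixes $m_0$. So (2) is well defined, and its image is $K\cdot m_0$. Therefore

$$
m_0\in M^K\iff x_0\xrightarrow{\omega}m_0\ \text{ and }\ \Omega_{x_0}^{m_0}\text{ is constant}.
$$

By Step 3, a primitive exists if and only if $M^K\neq\emptyset$. Since $x_0$ was arbitrary, **this proves (b).**

### Step 5. Uniqueness

Assume the hypotheses of (c). By Step 3, the two primitives are $f_i=l_i\cdot f_{m_i}$ with $l_i\in G$ and $m_i\in M^K$, for $i=1,2$. We have $\mathfrak k\subset\mathfrak g_{m_i}$. By (5), Step 1 and maximality,

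$$
\dim\mathfrak k=\operatorname{rank}A-\dim\Sigma=\dim\mathfrak g_{m_i}.
$$

So $\mathfrak g_{m_1}=\mathfrak k=\mathfrak g_{m_2}$, and hence $G_{m_1}^\circ=G_{m_2}^\circ$.

Choose $r\in G$ with $m_2=r\cdot m_1$, so that $G_{m_2}=rG_{m_1}r^{-1}$. Then $r$ normalises $G_{m_1}^\circ$. By weak connectedness it normalises $G_{m_1}$, so $G_{m_1}=G_{m_2}$.

Consequently $\psi(g\cdot m_1)=g\cdot m_2$ defines a $G$-equivariant diffeomorphism of $M$, and $f_{m_2}=\psi\circ f_{m_1}$ by (7). Put $l=l_2l_1^{-1}$ and $\phi(m)=l\cdot\psi(m)$. Then $\phi(g\cdot m)=lgl^{-1}\cdot\phi(m)$ and $\phi\circ f_1=f_2$. **This proves (c).** ∎

## 4. Remarks on the statement

These remarks compare our formulation with [1]. They are not used in the proof.

**Remark 1 (the groupoid definition of monodromy).** Blaom takes the source-simply-connected groupoid $\mathcal G$ of $A$ and the morphism $\Omega\colon\mathcal G\to G$ with derivative $\omega$. Let $p$ be an arrow from $x_0$ to itself. Join the unit to $p$ by a smooth path $p_t$ in the source fibre, and let $\gamma(t)$ be the target of $p_t$. His monodromy sends $[\gamma]$ to $\Omega(p)\cdot m_0$.

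Now $a(t)=\frac{d}{d\tau}\big|_{\tau=t}\,p_\tau p_t^{-1}$ is an $A$-path over $\gamma$. Differentiating $\Omega(p_\tau p_t^{-1})=\Omega(p_\tau)\Omega(p_t)^{-1}$ at $\tau=t$ shows that its development is $\Omega(p_t)$. So his map is exactly (2).

**Remark 2 (connectedness).** Theorem 3.14 of [1] does not repeat the hypothesis that $\Sigma$ is connected, but Proposition 1.3 and Theorem 1.5 there, which it summarises, assume it. The hypothesis is necessary. If $\Sigma$ consists of two points, $A=0$ and $G=M=\mathbb R$, then every map is a primitive. The symmetries are the translations, so (c) fails.

**Remark 3 (the choice of $m_0$).** The proof shows that $x_0$ in (b) may be prescribed arbitrarily. The point $m_0$ may not, so the parenthesis "and consequently any" in [1, Theorem 1.5] is too strong. The main theorem does not make that claim.

For an example, let $G$ be the group of rigid motions of $M=\mathbb R^2$, let $\Sigma=\mathbb R/\mathbb Z$, and let $A=T\Sigma$. Let $\omega(\partial_t)$ generate rotation about the origin with angular speed $\pi$. Then $x_0\xrightarrow{\omega}m_0$ for every $m_0$, because $L=0$. But $K=\{\pm I\}$, so the monodromy is constant only for $m_0=0$. Here, as always when $A=T\Sigma$, the bundle $P$ is the holonomy bundle of a flat connection and $K$ is its holonomy group [3, Chapter II].
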